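\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}

\newcommand{\Proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\tab}{\mathrm{Tab}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Orb}{\mathcal{O}}

\title{A TELESCOPING PROOF \\ OF THE CRYSTAL FORMULA \\
FOR THE $q$-MULTIPLICITIES OF TYPE $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lascoux, Leclerc and Thibon which
computes the $q$-multiplicities of type $A_n$ from the strings of the
crystal graph. It rests on one identity for words in two letters and on a
telescoping sum. The same identity leads to the existence of the charge and
to the Lascoux-Sch\"utzenberger formula, both of which are assumed in the
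original proof.
\end{abstract}

\section{Introduction}

In type $A_n$, Lusztig's $q$-analogues of weight multiplicities \cite{Lu}
are the Kostka-Foulkes polynomials $K_{\lambda\mu}(q)$. Lascoux and
Sch\"utzenberger \cite{LS1} showed that they count Young tableaux according
to a statistic called the {\it charge} (see also \cite{Bu,NR}).

Lascoux, Leclerc and Thibon \cite[Theorem 5.1]{LLT} discovered that the
charge can be read from the {\it crystal graph}. One forms a weighted sum of
the distances from a vertex to the ends of its strings, and averages it over
an orbit of the Weyl group. Their proof cuts each orbit into chains and
describes the effect of a cyclage at the beginning, in the interior and at
the end of a chain. The theory of the charge is taken as known.

The theorem was extended to Littlewood-Richardson tableaux by Shimozono
\cite{Sh} (see also \cite{SW}). He determines how the orbit mean varies when
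a word is rotated, and reaches the $q$-multiplicities by a sign-reversing
involution based on the Robinson-Schensted-Knuth correspondence.

In another direction, Nakayashiki and Yamada \cite{NY} identified the charge
with the {\it energy} of an affine crystal; an approach to this through
cyclage appears in \cite{GL}. Patimo \cite{Pa} derived a similar expression
from the geometry of the affine Grassmannian, and showed that it agrees with
the orbit mean.

The proof presented here keeps from \cite{LLT} the idea of following a
statistic along cyclages, but the statistic followed is the energy of
\cite{NY}, written directly on words. Our contribution is the observation
that, under rotation, each of its terms varies by a difference, formula
(\ref{LOCAL}) below, and that these differences telescope. This replaces the
decomposition into chains, and no average is taken before the last step. We
need neither the Coxeter relations for the action of the Weyl group, nor
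affine crystals, nor any previous result on the charge.

The classical facts on tableaux which we do use are listed in
Section~\ref{PLAC}. The main theorem is proved in Section~\ref{MAIN}. Its
last assertion involves the Lascoux-Sch\"utzenberger formula, which is quoted
in \cite{LLT}. We prove that formula too, in Section~\ref{MORRIS}, by column
operations on a determinant.

\section{Crystal graphs}

Let $A=\{a_1<\dots<a_{n+1}\}$. A word on $A$ has {\it weight}
$\mu=(\mu_1,\dots,\mu_{n+1})$ if it contains $\mu_i$ letters $a_i$ for each
$i$. A {\it row} is a nondecreasing word. A semistandard tableau is
identified with the product of its rows, the longest row coming last. Thus a
tableau which is not a row never begins with $a_1$. The set of tableaux of
shape $\lambda$ and weight $\mu$ is written $\tab(\lambda,\mu)$.

Fix $i\in\{1,\dots,n\}$. In a word $w$, regard each $a_{i+1}$ as an opening
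bracket and each $a_i$ as a closing bracket, and pair them in the usual way.
The unpaired ones form a subword $a_i^ra_{i+1}^s$. The operators
$\epsilon_i$, $\phi_i$, $\sigma_i$ of \cite{LS2} replace this subword by
$$
a_i^{r+1}a_{i+1}^{s-1}\,,\qquad a_i^{r-1}a_{i+1}^{s+1}\,,\qquad
a_i^sa_{i+1}^r
$$
respectively, the result being $0$ if a negative power occurs. On tableaux
of shape $\lambda$, the $\phi_i$ are the arrows of the crystal graph of the
irreducible $U_q(\mathfrak{sl}_{n+1})$-module $V_\lambda$ \cite{KN}. The two
ends of the $i$-string through $w$ lie at distances $r$ and $s$ from $w$,
and the smaller distance
$$
d_i(w)=\min(r,s)
$$
is called the $i$-th {\it exponent} of $w$.

The operator $\sigma_i$ is an involution which exchanges $\mu_i$ and
$\mu_{i+1}$. The {\it orbit} $\Orb_w$ is the finite set of all images of $w$
under products of the $\sigma_i$. These operators are known to define an
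action of the Weyl group, but we shall only use that each of them permutes
$\Orb_w$.

Let $w^*$ be obtained by reading $w$ backwards and replacing each $a_k$ by
$a_{n+2-k}$. Put $i'=n+1-i$. The pairs of brackets of $w$ for the index $i$
become those of $w^*$ for the index $i'$, and $a_i^ra_{i+1}^s$ becomes
$a_{i'}^sa_{i'+1}^r$. Hence
\begin{equation}\label{DUAL}
d_{n+1-i}(w^*)=d_i(w)\,,\qquad \sigma_{n+1-i}(w^*)=(\sigma_iw)^*\,.
\end{equation}

\section{The plactic monoid}\label{PLAC}

We write $\equiv$ for Knuth's congruence on the free monoid $A^*$. The
quotient $A^*/{\equiv}$ is the {\it plactic monoid}. The following facts are
classical (see \cite{LS2}, and \cite{Fu} for a textbook account of (P1),
(P3), (P4)).

\begin{itemize}
\item[(P1)] Each word $w$ is congruent to exactly one tableau $P(w)$, which
has the same weight as $w$.
\item[(P2)] Each of $\epsilon_i,\phi_i,\sigma_i$ sends two congruent words to
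congruent words (or both to $0$), and a tableau to a tableau of the same
shape (or to $0$). In particular $d_i$ is constant on plactic classes.
\item[(P3)] The map $w\mapsto w^*$ respects $\equiv$, and
$\Omega_2(t)=P(t^*)$ is a shape-preserving involution on tableaux.
\item[(P4)] Let $s_\lambda(A)\in\mathbb{Z}[A^*/{\equiv}]$ be the sum of all
tableaux of shape $\lambda$. The linear map $f\mapsto f(A)$ so defined on
symmetric functions is a ring homomorphism.
\end{itemize}
The last fact is a restatement of Pieri's rule for Schensted insertion
\cite[\S2.2]{Fu}. It is needed only in Section~\ref{MORRIS}.

Let $t,t'$ be tableaux whose weight $\mu$ is a partition. One calls $t'$ a
{\it cyclage} of $t$ if $t\equiv a_ku$ and $t'\equiv ua_k$ for some word $u$
and some $k\ge2$. Put $\|\mu\|=\sum_k(k-1)\mu_k$. The {\it charge} is the
integer-valued function $c$ on tableaux such that
\begin{itemize}
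\item[(C1)] $c(t)=\|\mu\|$ if $t$ is a row whose weight $\mu$ is a partition;
\item[(C2)] $c(t')=c(t)+1$ if $t'$ is a cyclage of $t$;
\item[(C3)] $c(\sigma_it)=c(t)$ for all $t$ and $i$.
\end{itemize}
There is at most one such function. Indeed, if $\mu$ is a partition, every
tableau of weight $\mu$ other than the row has a cyclage. By (C2) and
finiteness, repeated cyclages must therefore lead from $t$ to the row, and
they do so in $\|\mu\|-c(t)$ steps. Condition (C3) then determines $c$ for
the other weights. This is the definition used in \cite{LLT}. The existence
of $c$ will come out of our proof.

\section{Kostka-Foulkes polynomials}

Put $N=n+1$ and $\rho=(n,\dots,1,0)$, and let $\lambda,\mu$ be partitions
with at most $N$ parts. The $q$-multiplicity of $\mu$ in $V_\lambda$ is
$$
K_{\lambda\mu}(q)=\sum_{\pi\in S_N}\sgn(\pi)\,
\mathcal{P}_q\bigl(\pi(\lambda+\rho)-\mu-\rho\bigr)\,,
$$
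where $\sum_\gamma\mathcal{P}_q(\gamma)z^{-\gamma}
=\prod_{i<j}(1-qz_j/z_i)^{-1}$, expanded in powers of $q$
(\cite{Lu}, \cite[III.6]{Mcd}). The definition of the Schur function as a
quotient of alternants can be written
\begin{equation}\label{ALT}
s_\lambda(z_1,\dots,z_N)\prod_{i<j}(1-z_j/z_i)
=\det\bigl(z_j^{\lambda_i-i+j}\bigr)
=\sum_{\pi\in S_N}\sgn(\pi)\,z^{\pi(\lambda+\rho)-\rho}\,.
\end{equation}
Hence $K_{\lambda\mu}(q)=L_\mu(s_\lambda)$, where for a symmetric function $f$
\begin{equation}\label{LMU}
L_\mu(f)=\mbox{coefficient of $z^\mu$ in }\
f(z_1,\dots,z_N)\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i}\,.
\end{equation}
The next result is proved in Section~\ref{MORRIS}.

\begin{theorem}\label{LS}{\rm \cite{LS1}}
One has \ $K_{\lambda\mu}(q)=\sum_{t\in\tab(\lambda,\mu)}q^{c(t)}$.
\end{theorem}

\section{Exponents and $q$-multiplicities}\label{MAIN}

For a tableau $t$ of arbitrary weight, set
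$$
d(t)=\sum_{i=1}^n i\,d_i(t)\,,\qquad
b(t)=\frac1{|\Orb_t|}\sum_{t'\in\Orb_t}d(t')\,.
$$

\begin{theorem}\label{TH}{\rm \cite{LLT}}
{\rm (i)} The number $b(t)$ is an integer.

{\rm (ii)} More precisely, $b(t)=c(\Omega_2(t))$.

{\rm (iii)} For all partitions $\lambda,\mu$ with at most $n+1$ parts,
$$
K_{\lambda\mu}(q)=\sum_{t\in\tab(\lambda,\mu)}q^{b(t)}\,.
$$
\end{theorem}

For a word $w$ and $0\le i\le j\le n$, put
$w_{ij}=\sigma_{i+1}\sigma_{i+2}\cdots\sigma_jw$, so that $w_{jj}=w$. If $w$
has weight $\mu$, then $w_{ij}$ contains $\mu_{j+1}$ letters $a_{i+1}$, and
has the letters $a_1,\dots,a_i$ in the same places as $w$. The {\it energy}
of $w$ is
$$
e(w)=\sum_{1\le i\le j\le n}d_i(w_{ij})\,.
$$
By (P2), it depends only on the plactic class of $w$. We shall see that on
tableaux it is the charge.

\begin{example}{\rm
Let $n=2$, so that $d=d_1+2d_2$ and $e=d_1+d_1\sigma_2+d_2$, and write $k$
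for $a_k$. The only tableau of shape $(2,2)$ and weight $(2,1,1)$ is
$t=23\,11$. On its orbit one finds
$$
\begin{array}{c|ccc|cc}
 & d_1 & d_1\sigma_2 & d_2 & e & d\\ \hline
23\,11 & 0&0&1&1&2\\
23\,12 & 0&1&0&1&0\\
33\,12 & 1&0&0&1&1
\end{array}
$$
Thus $b(t)=1$ and $K_{(2,2),(2,1,1)}(q)=q$. The cyclages
$2311\to3112\to1123$ give $c(t)=3-2=1$, which is also the charge of
$\Omega_2(t)=33\,12$. Unlike $d$, the energy takes this value at every point
of the orbit.
}\end{example}

\Proof Let $\zeta(a_ku)=ua_k$ be the rotation of nonempty words. Let
$\chi_k(w)$ be $1$ if $w$ begins with $a_k$, and $0$ otherwise.

\step{1. Two letters.} We claim that $\sigma_i\zeta=\zeta\sigma_i$ (a fact
which goes back to \cite{LS2}), and that
\begin{equation}\label{LOCAL}
d_i(\zeta w)-d_i(w)=\chi_{i+1}(w)-\chi_i(\sigma_iw)\,.
\end{equation}
Write $x=a_i$, $y=a_{i+1}$ and $w=a_ku$. Both claims are obvious if
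$a_k\ne x,y$. Otherwise, we may erase from $u$ the letters other than $x,y$,
and also the letters paired within $u$, since these remain paired in $a_ku$
and in $ua_k$. What is left of $u$ is a power of $x$ followed by a power
of~$y$.

If $w$ is now a power of a single letter, then $\sigma_iw$ is a power of the
other one. Both are fixed by $\zeta$, and both sides of (\ref{LOCAL}) vanish.
If not, $w\mapsto\zeta w$ is one of the two arrows
$$
(yx)\,x^ry^s\ \stackrel{\zeta}{\longmapsto}\ x\,x^ry^s\,y\
\stackrel{\zeta}{\longmapsto}\ x^ry^s\,(yx)\qquad(r,s\ge0)\,.
$$
On each of these three words $\sigma_i$ acts by exchanging $r$ and $s$, so
it commutes with both arrows. Their exponents are $m,\,m+1,\,m$, where
$m=\min(r,s)$. Thus both sides of (\ref{LOCAL}) are $1$ for the first arrow
and $-1$ for the second.

\step{2. Telescoping.} Apply (\ref{LOCAL}) to $w_{ij}$. Since
$(\zeta w)_{ij}=\zeta w_{ij}$ and $\sigma_iw_{ij}=w_{i-1,j}$,
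$$
e(\zeta w)-e(w)
=\sum_{j=1}^n\sum_{i=1}^j\bigl(\chi_{i+1}(w_{ij})-\chi_i(w_{i-1,j})\bigr)
=\sum_{j=1}^n\bigl(\chi_{j+1}(w)-\chi_1(w_{0j})\bigr)\,.
$$
As $\chi_1(w)+\dots+\chi_{n+1}(w)=1$, this says that
\begin{equation}\label{ROT}
e(\zeta w)=e(w)+1-\sum_{j=0}^n\chi_1(w_{0j})\,.
\end{equation}
It follows that $e(\zeta w)=e(w)+1$ in each of the following cases:
\begin{itemize}
\item[(a)] $w$ is a tableau and is not a row;
\item[(b)] the weight $\mu$ of $w$ is a partition, and $w$ does not begin
with $a_1$.
\end{itemize}
In case (a), every $w_{0j}$ is a tableau of the same shape as $w$, so none
begins with $a_1$. In case (b), let $j\ge1$. The word $w_{1j}$ does not
begin with $a_1$, and it contains $\mu_1$ letters $a_1$ and
$\mu_{j+1}\le\mu_1$ letters $a_2$. So $\sigma_1$ creates no new $a_1$ in it,
and $w_{0j}=\sigma_1w_{1j}$ does not begin with $a_1$ either.

\step{3. The energy is the charge.} Case (b) shows that $e$ satisfies (C2).
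If $t$ is a row of weight $\mu$, then the $t_{ij}$ are rows, and have no
paired letters. Hence
$$
e(t)=\sum_{1\le i\le j\le n}\min(\mu_i,\mu_{j+1})\,.
$$
This is $\|\mu\|$ when $\mu$ is a partition, which gives (C1). It is also
symmetric in $\mu_1,\dots,\mu_{n+1}$, which gives (C3) for rows.

For the other tableaux of a given weight, which are finite in number, we
prove (C3) by descending induction on $e(t)$. Let $t'=P(\zeta t)$. By (a),
$e(t')=e(t)+1$, so $e(\sigma_it')=e(t')$. Since
$\zeta\sigma_it=\sigma_i\zeta t\equiv\sigma_it'$, case (a) applied to
$\sigma_it$ yields
$$
e(\sigma_it)=e(\sigma_it')-1=e(t')-1=e(t)\,.
$$
Therefore the charge exists and is equal to $e$.

\step{4. Averaging.} Let $u=\Omega_2(t)$, and write $\langle f\rangle_u$ for
the mean of a function $f$ on $\Orb_u$. Each map $w\mapsto w_{ij}$ permutes
$\Orb_u$, so each of the $n+1-i$ terms $d_i(w_{ij})$ of $e$ has mean
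$\langle d_i\rangle_u$. By (\ref{DUAL}), (P2) and (P3), the involution
$\Omega_2$ maps $\Orb_u$ onto $\Orb_t$ and exchanges $d_i$ with $d_{n+1-i}$.
Since $c=e$ is constant on $\Orb_u$,
$$
c(u)=\langle e\rangle_u=\sum_{i=1}^n(n+1-i)\,\langle d_i\rangle_u
=\sum_{i=1}^n i\,\langle d_i\rangle_t=b(t)\,.
$$
This proves (i) and (ii). Finally, $\Omega_2$ reverses the weight. If
$\sigma$ is a product of the $\sigma_i$ which reverses it again, then
$\sigma\Omega_2$ permutes $\tab(\lambda,\mu)$, and
$b(t)=c(\sigma\Omega_2(t))$. So (iii) follows from Theorem~\ref{LS}. \cqfd

\noindent{\bf Remark}

\medskip\noindent
The equality $c=e$ is the tableau form of the theorem of \cite{NY}. Formula
(\ref{ROT}), with the orbit mean in place of $e$, is due to Shimozono
\cite{Sh}. Identity (\ref{LOCAL}) contains the four formulas for differences
of exponents which are stated in \cite{LLT} according to the position of a
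tableau in its chain.

\section{The Morris recurrence}\label{MORRIS}

It remains to prove Theorem~\ref{LS}, for which we use only steps 1 to 3
above. As in \cite{LS1,Bu,NR,Sh}, the plan is to check that both sides obey
the recurrence of Morris \cite{Mo}.

Let $\mu=(\mu_1,\dots,\mu_N)$ be a partition, zero parts being allowed. For
a symmetric function $f$, let $F_\mu(f)$ be obtained from $f(A)$ by
replacing each class $w$ of weight $\mu$ by $q^{e(w)}$, and every other
class by $0$. Since $e=c$, Theorem~\ref{LS} amounts to the equality of the
linear forms $F_\mu$ and $L_\mu$.

Let $h_r$ be the complete symmetric function, with $h_r=0$ for $r<0$. Put
$\nu=(\mu_2,\dots,\mu_N)$ and, for a partition
$\lambda=(\lambda_1,\dots,\lambda_N)$,
$$
r_i=\lambda_i-i+1-\mu_1\,,\qquad
\lambda^{(i)}=(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots,\lambda_N)\,.
$$
The forms $L_\nu$ and $F_\nu$ are taken in the variables $z_2,\dots,z_N$ and
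on the alphabet $A'=\{a_2<\dots<a_N\}$.

\begin{theorem}\label{REC}
Let $N\ge2$. For $G=L$ and for $G=F$,
$$
G_\mu(s_\lambda)=\sum_{i=1}^N(-1)^{i-1}q^{r_i}\,
G_\nu\bigl(h_{r_i}s_{\lambda^{(i)}}\bigr)\,.
$$
\end{theorem}

This gives $F_\mu=L_\mu$, and hence Theorem~\ref{LS}, by induction on $N$.
Indeed, both forms vanish on the $s_\lambda$ with more than $N$ parts, and
for $N=1$ both send $s_\lambda$ to $\delta_{\lambda\mu}$.

\Proof Let $G=L$. Expanded along its first column, the determinant in
(\ref{ALT}) is
$$
\sum_{i=1}^N(-1)^{i-1}z_1^{\lambda_i-i+1}\,s_{\lambda^{(i)}}(z_2,\dots,z_N)
\prod_{2\le k<l}(1-z_l/z_k)\,.
$$
The other factors of (\ref{LMU}) which involve $z_1$ are
$$
\prod_{j\ge2}(1-qz_j/z_1)^{-1}=\sum_r q^rz_1^{-r}h_r(z_2,\dots,z_N)\,.
$$
Taking the coefficient of $z_1^{\mu_1}$ selects $r=r_i$ in the $i$-th term,
as required.

Now let $G=F$. We first show that in the plactic algebra
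\begin{equation}\label{EXP}
s_\lambda(A)=\sum_{i=1}^N(-1)^{i-1}\,s_{\lambda^{(i)}}(A')\,
h_{\lambda_i-i+1}(A)\,.
\end{equation}
For columns $C_1,\dots,C_N$ of height $N$ with entries in this algebra, put
$$
[C_N,\dots,C_1]=\sum_{\pi\in S_N}\sgn(\pi)\,C_N(\pi(N))\cdots C_1(\pi(1))\,.
$$
Let $H_j$ be the column whose $i$-th entry is $h_{\lambda_i-i+j}(A)$, and
let $H'_j$ be the same column for $A'$. By (P4), the $h_r(A)$ commute, and
the Jacobi-Trudi formula gives $s_\lambda(A)=[H_N,\dots,H_1]$. A row either
avoids $a_1$ or begins with it, so $H_j=H'_j+a_1H_{j-1}$ for $j\ge2$.
Moreover
$$
[H'_N,\dots,H'_{j+1},\,a_1H_{j-1},\,H_{j-1},\dots,H_1]=0\,,
$$
because the two factors taken from $H_{j-1}$ are adjacent and commute, so
that exchanging $\pi(j)$ and $\pi(j-1)$ only changes the sign of a term. We
may therefore replace $H_j$ by $H'_j$ for $j=N,N-1,\dots,2$ in turn. The
expansion of $[H'_N,\dots,H'_2,H_1]$ along $H_1$ is (\ref{EXP}), its minors
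being the Jacobi-Trudi determinants of the $s_{\lambda^{(i)}}(A')$.

The terms of weight $\mu$ in the $i$-th product of (\ref{EXP}) are the words
$u\,a_1^{\mu_1}v$, where $u$ is a tableau of shape $\lambda^{(i)}$ on $A'$,
$v$ is a row of length $r_i$ on $A'$, and $vu$ has weight $\nu$. Let $e'$ be
the energy on $A'$. Then
$$
e(u\,a_1^{\mu_1}v)=r_i+e(vu\,a_1^{\mu_1})=r_i+e'(vu)\,.
$$
The first equality is case (b) of step 2, applied $r_i$ times. For the
second, let $w=vu\,a_1^{\mu_1}$. Each $w_{1j}$ ends with $a_1^{\mu_1}$ and
contains only $\mu_{j+1}\le\mu_1$ letters $a_2$. These are all paired, so
$d_1(w_{1j})=0$. The remaining terms of $e(w)$ ignore the letter $a_1$, and
add up to $e'(vu)$.

The sum of $q^{e'(vu)}$ over all $u$ and $v$ is
$F_\nu(h_{r_i}s_{\lambda^{(i)}})$ by (P4), and the recurrence follows. \cqfd

\noindent{\bf Remark}

\medskip\noindent
Detaching an extreme letter from a column of a noncommutative determinant,
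and discarding a term with two equal adjacent columns, is a known device in
the theory of noncommutative flagged Schur functions; see for instance
\cite{BF}. In the proof of (\ref{EXP}) it takes the place of the
cancellations between tableaux used in \cite{NR,Sh}.

\end{document}
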